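# Photon–photon collision: GDA–TDA duality at leading order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude for $\gamma^*_L\gamma\to\pi^+\pi^-$ factorizes into twist-3 generalized distribution amplitudes (GDAs) when $s\ll Q^2$, and into a transition distribution amplitude (TDA) when $|t|\ll Q^2$. Evidence that the two descriptions agree in their overlap has so far been numerical and model dependent. We derive this duality at leading order in $\alpha_s$ and large pion transverse momentum, for an arbitrary pion distribution amplitude. The common limit is fixed by the pion form factor. The sum of the two mechanisms minus this limit reproduces the complete leading-order amplitude with a uniformly bounded remainder. The duality is carried by quark–gluon correlations, while the Wandzura–Wilczek term used in earlier tests is power suppressed. For the box graph of the scalar $\varphi^3_E$ model we prove a necessary and sufficient condition for duality.

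## 1. Introduction

QCD describes a hard exclusive reaction as a short-distance kernel convoluted with hadronic matrix elements [1]. Which matrix elements appear depends on the kinematics. For $\gamma^*\gamma\to\pi\pi$ at large virtuality $Q^2$, small $s$ leads to GDAs [2], while small $|t|$ leads to a photon-to-pion TDA and a pion distribution amplitude (DA) [3].

Anikin, Cherednikov, Stefanis and Teryaev [4,5] noted that for a longitudinal virtual photon both mechanisms feed the same helicity amplitude. They proposed that the two are dual, rather than additive, when $s,|t|\ll Q^2$. Their evidence was a numerical study of a scalar box graph and a comparison of QCD models, with the twist-3 GDAs taken in the Wandzura–Wilczek (WW) approximation [6,7]. The QCD outcome depended on the model. We know of no later derivation.

The closest analytic results concern other amplitudes. Diehl, Feldmann, Kroll and Vogt [8] expressed the twist-2 GDA at large $s$ through pion DAs and matched it to the wide-angle amplitude for transverse photons. Pire, Segond, Szymanowski and Wallon [9] obtained perturbative GDAs and TDAs in forward $\gamma^*\gamma^*\to\rho\rho$, where the two mechanisms belong to different photon polarizations. We borrow their strategy of computing the matrix elements at large invariants. The wide-angle amplitudes themselves go back to Refs. [10,11].

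Here we evaluate the TDA and the complete twist-3 GDA amplitudes separately, and show that in the overlap both reduce to
$$
\mathcal F_0=2(e_u^2+e_d^2)\,\frac{Q^2}{|t|}\,F_\pi(s).\tag{1}
$$
The normalization is that of Eq. (7), and $F_\pi$ is the leading-order timelike pion form factor. We also obtain the corrections in closed form, Eqs. (11) and (15), a uniform matching formula, Eq. (19), and a bound on the WW term, Eq. (22). We begin with the scalar model.

## 2. Regimes of factorization in the $\varphi^3_E$ model

The Euclidean box graph of Ref. [4] is $\mathcal A=-g^4I/(16\pi^2)$, where
$$
I=\int_0^\infty\frac{d^4\alpha}{D^2}\exp\Big[-\frac{Q^2\alpha_1\alpha_2+s\alpha_2\alpha_4+t\alpha_1\alpha_3}{D}-m^2D\Big],\qquad D=\sum_i\alpha_i .
$$
We use units $m=1$ and allow any $Q^2\ge1$ and $0\le s,t\le Q^2$.

Put $\alpha_i=\sigma x_i$ with $x_2+x_3+x_4=1$ and integrate over $\sigma$. The box and its GDA approximation $G$, which is Eq. (2) of Ref. [4], become
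$$
I=\int d^2x\int_0^\infty\frac{dx_1}{[B+(C+1)x_1+x_1^2]^2},\qquad G=\int\frac{d^2x}{BC}.\tag{2}
$$
Here $B=1+sx_2x_4$, $C=1+Q^2x_2+tx_3$, and $d^2x$ runs over the triangle. The TDA approximation is $G$ with $s\leftrightarrow t$, and $I$ is symmetric under this exchange.

The accuracy of $G$ is controlled by the single quantity $Y=(1+t)Q^2G$:
$$
\frac1{48Y}\le1-\frac IG\le\frac{2(2+\ln Y)^2}{Y},\tag{3}
$$
with the upper bound valid for $Y\ge1$.

To prove this, substitute $x_1=Br/C$ and write $\delta=1/C$. The inner integral in Eq. (2) is $j/(BC)$, where
$$
j=\int_0^\infty\frac{dr}{[1+r+\delta r+B\delta^2r^2]^2}.
$$
Since $B\le C$, the bracket lies between $1+r+\delta r$ and $(1+r)(1+\delta r)$. Therefore
$$
\frac\delta2\le1-j\le\int_0^\infty\frac{2\delta\,dr}{(1+r)(1+\delta r)}\le\psi(\delta)\equiv2\delta\Big(1+\ln\frac1\delta\Big).
$$
Let $\delta_*$ be the mean of $\delta$ in the probability measure $d^2x/(GBC)$. The function $\psi$ is concave and increasing on $(0,1]$, so
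$$
\delta_*/2\le1-I/G\le\psi(\delta_*).
$$

On the rectangle $x_2\le1/(2Q^2)$, $x_3\le1/(2+2t)$ we have $BC^2\le6$. This gives $\delta_*\ge1/(24Y)$. In the other direction, the region $C>Y$ contributes at most $1/Y$ to $\delta_*$, and
$$
\int_{C\le Y}\frac{d^2x}{C^2}\le\frac1{Q^2}\min\Big(1,\frac{\ln Y}t\Big)\le\frac{1+\ln Y}{Q^2(1+t)}.
$$
Hence $\delta_*\le(2+\ln Y)/Y$, and Eq. (3) follows.

It remains to estimate $Y$. We have
$$
Y\ge\frac{1+t}3\ln\Big[1+\frac{Q^2}{2(1+s)(1+t)}\Big],\qquad
Y\ge\frac13\ln^2\Big(1+\frac t4\Big),\qquad
Y\le\frac{2\pi(1+t)Q}{\sqrt{1+s}}.\tag{4}
$$
The first bound comes from the rectangle $x_2\le1/(2+2s)$, $x_3\le1/2$, where $B\le3/2$ and $C\le1+t+Q^2x_2$. The second comes from $x_2\le t/(2Q^2)$, $x_4\le1/2$, where $C\le\frac32(1+t)$ and $B\le1+Q^2x_2x_4$. The third follows from $B\ge\sqrt{(1+s)x_2x_4}$ and $C\ge1+Q^2x_2$.

The first bound increases with $t$. So $Y\to\infty$ precisely when the smaller of $(1+s)/Q^2$ and $1/(1+t)$ tends to zero. Both are bounded by 2, so this is equivalent to their product tending to zero. Restoring $m$, along any sequence of allowed kinematics
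$$
\frac{\mathcal A^{\rm as}_{\rm GDA}}{\mathcal A}\to1\iff\frac{m^2(s+m^2)}{Q^2(t+m^2)}\to0,\qquad
\frac{\mathcal A^{\rm as}_{\rm TDA}}{\mathcal A}\to1\iff\frac{m^2(t+m^2)}{Q^2(s+m^2)}\to0.\tag{5}
$$
Using $\ln(1+x)\ge x/(1+x)$ in Eq. (4) also gives
$$
\frac1Y\le3\Big[\frac{m^2}{t+m^2}+\frac{2(s+m^2)}{Q^2}\Big].\tag{6}
$$

**Regime (a):** $s,m^2\ll Q^2$ and $t\sim Q^2$. By Eqs. (3) and (6), the GDA formula is accurate up to power corrections. The TDA formula converges to the box only if $s/m^2\to\infty$.

**Regime (b):** $t,m^2\ll Q^2$ and $s\sim Q^2$. The same statements hold with the mechanisms and the variables exchanged.

**Regime (c):** $s,t,m^2\ll Q^2$. Both conditions in Eq. (5) hold, whatever the ratios of $s$, $t$ and $m^2$. Each formula alone gives the whole amplitude. For $s,t\gg m^2$ both errors are power corrections.

Equation (5) also gives duality at any fixed nonzero $s/Q^2$ and $t/Q^2$ as $m\to0$. This accounts for the wide window seen numerically in Ref. [4]. Equation (3) shows that the overestimate observed in Ref. [5] occurs throughout the domain.

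## 3. TDA and GDA factorization for $\gamma^*_L\gamma\to\pi^+\pi^-$

Let the photons have momenta $q$ and $k$, with $k^2=0$, and let the massless $\pi^+$ and $\pi^-$ have momenta $p_1$ and $p_2$. With $P=p_1+p_2$ and $\bar x=1-x$, define
$$
T=-t=2kp_2,\quad U=2kp_1,\quad N=T+U=Q^2+s,\quad
\zeta=\frac TN,\quad\rho=\frac s{Q^2},\quad\tau=\frac T{Q^2}.
$$
For the real-photon polarization $\varepsilon$, put $\varepsilon_i=\varepsilon p_i$ and
$$
E=U\varepsilon_2-T\varepsilon_1=N\,\varepsilon\cdot\Delta_T ,
$$
where $\Delta_T$ is the part of $p_2$ transverse to $q$ and $k$. Omitting $e^2$ and a common phase, we write, as in Ref. [4],
$$
\mathcal A_{(0,j)}=\mathcal F\;\frac{\varepsilon^{(j)}\cdot\Delta_T}{Q}.\tag{7}
$$

We work at order $\alpha_s$ and at leading power as $Q^2\to\infty$ with $\rho$ and $\tau$ fixed. These ratios may be small, provided $sT/Q^2\gg\Lambda_{\rm QCD}^2$. Each pion is then described by its twist-2 DA $\phi$ [1,10]. We assume only
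$$
\int_0^1\phi=1,\qquad\phi(y)=\phi(\bar y),\qquad|\phi(y)|\le{\rm const}\;y\bar y,\qquad\lambda\equiv\int_0^1\frac{\phi(y)}y\,dy\ne0 .
$$
All constants in the estimates below depend only on $\phi$.

The $u$ quark of the $\pi^+$ carries $yp_1$, and the $\bar u$ of the $\pi^-$ carries $vp_2$. Angular brackets denote integration with weight $\phi(y)\phi(v)$. We write $\hat p=\gamma\cdot p$ and $S(p)=\hat p/p^2$. Square brackets around Dirac matrices mean $\frac14{\rm tr}$.

Current conservation replaces the longitudinal polarization vector by $2Qk/N$, so the virtual-photon vertex can be taken as $\hat k$. Each pion supplies the projector $f_\pi\hat p_i\gamma_5/(4N_c)$, with $f_\pi\simeq131$ MeV. A graph with Dirac chains $L^\alpha$ on the $u$ line and $L'_\alpha$ on the $d$ line, and gluon momentum $l$, contributes $[\hat p_1L^\alpha\hat p_2L'_\alpha]/l^2$ times the quark charges. Calling the sum $M$, we have
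$$
\mathcal F=2\kappa Q^2\frac{\langle M\rangle}E,\qquad\kappa=\frac{\pi\alpha_sC_Ff_\pi^2}{N_c},\qquad F_\pi(s)=\frac{2\kappa\lambda^2}s.\tag{8}
$$
The last expression is the standard form factor in the phase convention of Ref. [8].

**The TDA mechanism.** The photon-to-pion matrix element emits a $u$ quark of momentum $r_u$ and absorbs a $d$ quark of momentum $r_d$. In the hard kernel one sets $T=0$ and $p_2\parallel k$. Then
$$
\hat p_1\hat kS(yp_1-q)=-S(q-\bar yp_1)\hat k\hat p_1=\frac N{Q^2}\,\hat p_1 .
$$
The two surviving graphs have gluon virtualities $2\bar yp_1r_d$ and $-2yp_1r_u$. With $\gamma_5$ suppressed, the kernel is
$$
-\frac{2N}{Q^2}\,\hat p_1\Big(\frac{e_u}{2\bar y\,p_1r_d}+\frac{e_d}{2y\,p_1r_u}\Big).\tag{9}
$$
Since $2p_1r_{u,d}=(x\pm\xi)Q^2/(2\xi)$ with $\xi=Q^2/(Q^2+2s)$, this has the structure $e_u/(\xi-x)-e_d/(\xi+x)$ of Refs. [3,4].

At large $T$ the TDA is given by the pointlike splitting of the photon. Choose $\varepsilon_1=0$, so that electromagnetic gauge links along $p_1$ drop out. The splitting $\gamma\to u\bar u$ gives
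$$
e_u[\hat p_1S(k-vp_2)\hat\varepsilon\hat p_2]=-e_u\,\varepsilon_2\,\frac{U-2vs}{2vT},\qquad2p_1r_u=U-vs,\qquad2p_1r_d=\bar vs .
$$
The splitting $\gamma\to d\bar d$ follows by charge conjugation. Setting $U=N$ at leading power in $T$, we find
$$
\langle M^{\rm TDA}\rangle=\frac E{Q^2T}\Big\langle\frac{N-2vs}v\Big(\frac{e_u^2+e_d^2}{\bar y\bar vs}+\frac{2e_ue_d}{y(N-vs)}\Big)\Big\rangle.\tag{10}
$$
Now $\langle(N-2vs)/(v\bar v)\rangle=2\lambda Q^2$ and $e_ue_d/(e_u^2+e_d^2)=-2/5$. Hence
$$
\mathcal F^{\rm TDA}=\mathcal F_0\Big(1-\frac{2\rho}{5\lambda^2}\langle X_0\rangle\Big),\qquad X_0=\frac1{yv}\Big(1-\frac{v\rho}{1+\bar v\rho}\Big).\tag{11}
$$

**The GDA mechanism.** Let the quark and antiquark leaving the handbag carry $\ell$ and $\ell'=P-\ell$, and put $z=2k\ell/N$. To twist-3 accuracy the handbag vertex is
$$
\frac{\hat k\hat\ell'\hat\varepsilon}{\bar zN}-\frac{\hat\varepsilon\hat\ell\hat k}{zN}.
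$$
Here $\ell$ and $\ell'$ act as covariant derivatives, which includes transverse-gluon emission. The equations of motion $\bar\psi\hat\ell=0=\hat\ell'\psi$ turn the vertex into
$$
H(z)=\frac1N\Big(\frac{\hat\varepsilon\hat k\hat P}z-\frac{\hat P\hat k\hat\varepsilon}{\bar z}\Big).\tag{12}
$$
It is inserted in the bilocal quark operator with a Wilson line along $k$. Its vector and axial parts give the complete twist-3 amplitude, Eq. (48) of Ref. [7]. No WW approximation has been made.

At large $s$ this matrix element is given by three graphs. The gluon that creates the second quark pair is emitted from the antiquark, from the quark, or from the Wilson line. In the first two cases the quark fraction is, respectively,
$$
z_1=y\bar\zeta,\qquad z_2=1-v\zeta .
$$
The gluon has $l^2=\bar y\bar vs$ and $2kl=N(z_2-z_1)$. For any chiral-even vertex $H$, the three graphs give, in the same order,
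$$
\bar y\bar vs\,M_H=2[H(z_1)\hat p_1]-2[H(z_2)\hat p_2]-\frac2N\,\frac{[\hat p_1\{H(z_2)-H(z_1)\}\hat p_2\hat k]}{z_2-z_1}.\tag{13}
$$

The vertex (12) is invariant under $\varepsilon\to\varepsilon+k$, so we may take $\varepsilon_2=-\varepsilon_1=E/N$. The traces are
$$
[H\hat p_i]=\frac{\varepsilon_i}2\Big(\frac1z-\frac1{\bar z}\Big),\qquad
[\hat p_1H\hat p_2\hat k]=\frac E2\Big(\frac{\bar\zeta}z+\frac\zeta{\bar z}\Big),
$$
and Eq. (13) becomes
$$
\bar y\bar vs\,M_H=\frac EN\Big(\frac1{v\zeta}-\frac{\bar v}{v(\bar y+y\zeta)}-\frac1{y\bar\zeta}+\frac{\bar y}{y(\bar v+v\bar\zeta)}\Big).
$$
Define
$$
J(r)=\Big\langle\frac1{\bar y(\bar y+ry)}\Big\rangle,\qquad
\Gamma(r,r')=1-\frac r{r'}-\frac r{2\lambda}\big(J(r)-J(r')\big).\tag{14}
$$
The two flavors contribute equally, with weights $e_u^2$ and $e_d^2$. Keeping $N$ unexpanded, we obtain
$$
\mathcal F^{\rm GDA}=\mathcal F_0\,\Gamma(\zeta,\bar\zeta).\tag{15}
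$$

The endpoint bound on $\phi$ gives $J(r)=O(\ln(2+1/r))$. Equations (11) and (15) therefore imply
$$
\frac{\mathcal F^{\rm TDA}}{\mathcal F_0}=1+O(\rho),\qquad
\frac{\mathcal F^{\rm GDA}}{\mathcal F_0}=1+O\Big(\tau\ln\frac1\tau\Big).\tag{16}
$$
This is the duality. It holds for every admissible $\phi$ and for any ratio $s/T$.

**The complete amplitude.** To rule out additivity we must also show that the full amplitude tends to $\mathcal F_0$ rather than $2\mathcal F_0$. The twenty leading-order graphs were computed for virtual photons in Ref. [11]. We rederive the required helicity amplitude to fix its normalization relative to Eqs. (11) and (15).

By charge conjugation and the symmetry of $\phi$, it suffices to attach the real photon to the $u$ line. These ten graphs form pairs under the reflection
$$
p_1\leftrightarrow p_2,\qquad y\leftrightarrow v,\qquad T\leftrightarrow U,\qquad E\to-E .
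$$
With $a=\bar yQ^2+yT$ and $a'=yQ^2+\bar yT$, one member of each pair is listed below.

| $i$ | $L^\alpha$ | $L'_\alpha$ | $D_i=[\hat p_1L^\alpha\hat p_2L'_\alpha]$ |
|---|---|---|---|
| 1 | $\gamma^\alpha S(p_1+\bar vp_2)\hat kS(k-vp_2)\hat\varepsilon$ | $\gamma_\alpha$ | $-2\varepsilon_2$ |
| 2 | $\hat kS(yp_1-q)\gamma^\alpha S(k-vp_2)\hat\varepsilon$ | $\gamma_\alpha$ | $\bar yU(E-2vs\varepsilon_2)/(vTa)$ |
| 3 | $\hat kS(yp_1-q)\hat\varepsilon S(-\bar yp_1-p_2)\gamma^\alpha$ | $\gamma_\alpha$ | $\{(2\bar yU+T)\varepsilon_1+U\varepsilon_2\}/a$ |
| 4 | $\gamma^\alpha S(k-vp_2)\hat\varepsilon$ | $\gamma_\alpha S(q-\bar yp_1)\hat k$ | $\{2yvsU\varepsilon_2-(yU+T)E\}/(vTa')$ |
| 5 | $\hat\varepsilon S(yp_1-k)\gamma^\alpha$ | $\gamma_\alpha S(q-\bar yp_1)\hat k$ | $-(E+2ys\varepsilon_1)/a'$ |

The gluon virtuality is $\bar y\bar vs$ in graphs 1–3. In graphs 4 and 5 it is $-Q^2h$, where
$$
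h=\frac{yU+vT-yvs}{Q^2}=y(1+\bar v\rho)+(v-y)\tau .
$$
The reflection of $D_1$ is $-2\varepsilon_1$, and
$$
D_2+D_3-2\varepsilon_1=\frac Ea\Big(1+\frac{\bar y(U-2vs)}{vT}\Big),\qquad
D_4+D_5=-\frac{EQ^2(h+\tau-yv\rho)}{vTa'}.
$$
Both sums are proportional to $E$, as gauge invariance requires.

To average the first sum, use $\langle(U-2vs)/(v\bar v)\rangle=2\lambda(Q^2-T)$ and $\bar y(Q^2-T)=a-T$. Including the gluon propagator, the result is
$$
\frac{\lambda E}s\Big(\frac{2\lambda}T-\frac{J(\tau)}{Q^2}\Big).
$$
Adding the second sum and the reflections, and writing $\omega=U/Q^2$, we obtain
$$
\frac{\mathcal F}{\mathcal F_0}=\Gamma(\tau,\omega)-\frac{2\rho}{5\lambda^2}\langle X\rangle,\tag{17}
$$
$$
X=\frac{h+\tau-yv\rho}{v(y+\bar y\tau)\,h}-\frac\tau\omega\,\frac{h+\omega-yv\rho}{y(v+\bar v\omega)\,h}.\tag{18}
$$
The limit $\rho\to0$ reproduces the whole function in Eq. (15), and the limit $\tau\to0$ reproduces Eq. (11). This is an independent check of both factorized calculations.

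**Matching.** Uniformly for $0<\rho\le1$ and $0<\tau\le1/2$,
$$
\boxed{\ \mathcal F=\mathcal F^{\rm GDA}+\mathcal F^{\rm TDA}-\mathcal F_0+\mathcal F_0\;O\Big(\frac{s|t|}{Q^4}\ln\frac{Q^2}{|t|}\Big).\ }\tag{19}
$$
Subtracting an overlap in this way is familiar from transverse-momentum resummation [12]. The remainder follows from two estimates.

First, $(\tau,\omega)=(1+\rho)(\zeta,\bar\zeta)$, and
$$
\frac d{dr}\big(rJ(r)\big)=\big\langle(\bar y+ry)^{-2}\big\rangle=O(\ln(2+1/r)).
$$
Thus $\partial_\mu\Gamma(\mu\zeta,\mu\bar\zeta)=O(\tau\ln(1/\tau))$ for $1\le\mu\le1+\rho$. Integrating over $\mu$ gives
$$
\Gamma(\tau,\omega)-\Gamma(\zeta,\bar\zeta)=O(\rho\tau\ln(1/\tau)).
$$

Second, in this domain $y/2+v\tau\le h\le5/2$ and $1/2\le\omega\le2$. Moreover,
$$
\Big|\frac{\tau-yv\rho}h+\frac{v\rho}{1+\bar v\rho}\Big|
=\frac\tau h\Big|1+\frac{v\rho(v-y)}{1+\bar v\rho}\Big|\le\frac{4\tau}y,\qquad
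0\le\frac1y-\frac1{y+\bar y\tau}\le\frac\tau{y(y/2+\tau)}.
$$
These inequalities control the difference between $X_0$ and the first term of $X$. The second term is controlled by $v/h\le1/(y/2+\tau)$. Together they give
$$
yv\,|X-X_0|\le{\rm const}\;\frac\tau{y+\tau},
$$
so that $\langle X-X_0\rangle=O(\tau\ln(1/\tau))$. Substituting both estimates in Eq. (17) proves Eq. (19).

**The Wandzura–Wilczek term.** Dropping quark–gluon correlations gives [6,7]
$$
\mathcal F^{\rm WW}=(e_u^2+e_d^2)\frac\partial{\partial\zeta}\int_0^1dz\,\Phi(z,\zeta,s)\,w(z),\qquad
w(z)=\frac{\ln\bar z}z-\frac{\ln z}{\bar z},\tag{20}
$$
where $\Phi$ is the twist-2 GDA. The overall sign convention, and the extra factor $1+\rho$ kept in Ref. [4], do not affect the bound below.

Inserting $H=2\hat k\,w(z)/N$ in Eq. (13) gives
$$
\int_0^1dz\,\Phi\,w=\frac{2\kappa}s\Big\langle\frac1{\bar y\bar v}\Big\{\bar\zeta w(z_1)-\zeta w(z_2)-\zeta\bar\zeta\,\frac{w(z_2)-w(z_1)}{z_2-z_1}\Big\}\Big\rangle.\tag{21}
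$$
For polynomial test functions this agrees with Eq. (28) of Ref. [8].

Let $\zeta\le1/2$. Write the divided difference as $\int_0^1w'(z_\theta)\,d\theta$, with $z_\theta=\theta z_2+\bar\theta z_1$. For $n=1,2$ we have $|w^{(n)}(z)|\le{\rm const}\,(z\bar z)^{-n}$. Also
$$
\zeta|\partial_\zeta z_\theta|=\zeta(\theta v+\bar\theta y)\le\min(z_\theta,\bar z_\theta).
$$
The $\zeta$ derivative of the last term in braces is therefore bounded by a constant times
$$
\int_0^1\frac{d\theta}{z_\theta\bar z_\theta}\le\frac{\ln\big(2/(yv\zeta)\big)}{\bar y\bar\zeta+\bar v\zeta}.
$$
The derivatives of the first two terms obey the same final bound. Indeed, $w$ grows only logarithmically at the endpoints, $|z_1w'(z_1)|\le{\rm const}/\bar z_1$ with $\bar z_1\ge z_2-z_1$, and $\bar z_2w'(z_2)$ is bounded.

The weight in Eq. (21) is at most ${\rm const}\;yv$, which absorbs $\ln(yv)$. Finally,
$$
\int_0^1\!\!\int_0^1\frac{dy\,dv}{\bar y\bar\zeta+\bar v\zeta}=-\frac{\ln\zeta}{\bar\zeta}-\frac{\ln\bar\zeta}\zeta .
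$$
Hence $\mathcal F^{\rm WW}=O(\kappa s^{-1}\ln^2\zeta)$, or
$$
\frac{\mathcal F^{\rm WW}}{\mathcal F_0}=O\Big(\frac{|t|}{Q^2}\ln^2\frac{Q^2}{|t|}\Big).\tag{22}
$$
The entire common limit thus comes from the genuine twist-3 part $\mathcal F^{\rm GDA}-\mathcal F^{\rm WW}$. In the WW approximation the ratio of the two mechanisms tends to zero instead of one.

**A noncollinear slow pion.** In the overlap the $\pi^-$ is slow in the Breit frame. The agreement of the tree-level kernels does not require its constituents to be collinear.

Give its $\bar u$ and $d$ generic momenta $b$ and $c$, with all components of order $\eta Q$, and leave their spinor indices open. Let $\eta\to0$ at fixed $p_1$, $k$ and $0<y<1$, with $\varepsilon_1=0$.

Graphs 4 and 5 and their reflections are at most $O(1/\eta)$. In the other graphs the gluon supplies one factor $1/\eta$, and three quark propagators could supply another. The singular part of $S(p_1+c)$ is removed by the adjacent $\gamma_\alpha\hat p_1\gamma^\alpha$. That of $S(-\bar yp_1-p_2)$ is removed by $\hat p_1\hat\varepsilon\hat p_1=0$. That of $S(k-b)$ is removed in graph 1 by $\hat k^2=0$. Only graph 2 reaches order $\eta^{-2}$, and it equals
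$$
e_u^2\,\frac{\hat p_1\hat k\hat\varepsilon}{2\bar y\,(p_1c)(kb)}+O(1/\eta).\tag{23}
$$

Multiplying the TDA kernel (9) by $e_uS(k-b)\hat\varepsilon$ gives the same expression. On the GDA side $\bar z_2=2kb/N$, so $H(z_2)=-\hat p_1\hat k\hat\varepsilon/(2kb)+O(1)$. The quark-emission graph,
$$
-\frac{2\hat p_1S(p_1+c)H(z_2)}{2\bar y\,p_1c},
$$
again yields Eq. (23). The other two GDA graphs are $O(1/\eta)$, because $\hat p_1H(z_1)\hat p_1=O(\eta)$ and $\hat p_1H(z_2)=O(1)$. The $e_d^2$ terms follow by charge conjugation. The two mechanisms are dual because they isolate the same subgraph.

## 4. Conclusions

At order $\alpha_s$ and large pion transverse momentum, the twist-3 GDA amplitude, the TDA amplitude and the complete amplitude for $\gamma^*_L\gamma\to\pi^+\pi^-$ share the limit (1) when $s,|t|\ll Q^2$. No model for the GDA or the TDA enters. Adding the mechanisms overcounts this limit by a factor of two, and Eq. (19) combines them correctly.

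Since $|\Delta_T|^2=s\zeta\bar\zeta$, a real photon polarized in the scattering plane gives
$$
|\mathcal A_{(0,j)}|\simeq\frac{10}9\,|F_\pi(s)|\sqrt{\frac s{|t|}}
$$
in the overlap. The coupling and the shape of the DA cancel in the ratio to $F_\pi$. For $s\sim|t|$ this nominally twist-3 amplitude has no $1/Q$ suppression.

Two aspects of the picture in Refs. [4,5] change in this regime. The object dual to the TDA is the quark–gluon part of the twist-3 GDA, so a WW amplitude cannot be used to select models there. The wide scalar window also has no QCD counterpart: $\mathcal F^{\rm GDA}$ vanishes at $\zeta=1/2$, whereas $\mathcal F^{\rm TDA}\simeq\mathcal F_0$ for small $s/Q^2$.

The QCD results are at fixed order, and we have not resummed logarithms of $s/Q^2$ or $|t|/Q^2$. Equation (23) is an identity of tree-level kernels; it does not establish factorization at hadronic transverse momentum. The resonance region modeled in Refs. [4,5] also lies outside our derivation. For the scalar box, Eq. (5) settles the question over the whole domain $m^2,s,t\le Q^2$.
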